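\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\hG}{\overline\Gamma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eop}{\hfill$\blacksquare$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\title{The nematic phase of long hard rods\\ without cluster expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Disertori and Giuliani proved that long hard rods on the square lattice form a
nematic phase at intermediate densities. We give a short, self-contained proof
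of their theorem, in the same range of parameters, which uses no cluster
expansion. The main step compares the partition functions of the two phases in
a region of arbitrary shape, by averaging the chain rule for entropy over
translations. A Peierls estimate then gives orientational order, and a count of
disagreement paths gives the infinite volume limit, its translation invariance
and the decay of correlations.
\end{abstract}

\section{Introduction}\label{sec1}

Onsager \cite{O} argued in 1949 that repulsion alone can align elongated
molecules while leaving their positions disordered. A basic test of this idea
is the gas of non-overlapping horizontal and vertical rods of length $k$ on
$\ZZ^2$. Dimers have no phase transition at finite activity \cite{HL}, whereas
simulations indicate a nematic phase at intermediate densities when $k\ge7$
\cite{GD}. For large $k$, the existence of this phase was established by
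Disertori and Giuliani \cite{DG}.

The difficulty is that the symmetry exchanging the two phases also moves the
lattice. One cannot exchange the orientations inside a contour while keeping
the contour in place, so a Peierls argument needs a comparison between the
horizontal and the vertical phase in a region of arbitrary shape. In \cite{DG}
this comes from Pirogov--Sinai theory. A Mayer expansion for parallel rods
produces a contour model with many-body interactions, which is reorganized as
a polymer gas and expanded a second time. The bulk terms of the two phases then
cancel, and correlations are obtained by differentiating the series.

In this paper we obtain the comparison directly from an entropy inequality
(Section \ref{sec6}). This removes both expansions, the interaction between
contours, and the polymers. The only outside facts that we use are Jensen's
inequality and the elementary properties of Shannon entropy. We recover the
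whole of the main theorem of \cite{DG}. We do not recover the convergent series
for local observables, which are a by-product of the original method.

\medskip
{\it Previous results.} The method of \cite{DG} was extended to hard plates in
\cite{DGJ}. He \cite{He1} recently extended it to hard rectangles and made it
quantitative. These are the works closest to ours, and all three use two
cluster expansions. Earlier results concern infinitely thin rods \cite{Ru,BKL}
and rods of variable length \cite{IVZ}. A second line of work combines
reflection positivity with disagreement percolation. It has given columnar
order for $2\times2$ squares \cite{HP} and nematic order for attracting dimers
\cite{He2,He3}, but reflection positivity is not available for long rods.

Several of our ingredients are borrowed. The use of cells so small that
different species must be separated by empty cells goes back to Ruelle
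\cite{Ru}. Thick contours, and the induction on their size, belong to
Pirogov--Sinai theory \cite{PS,Z}, and our estimate of a contour's weight
follows the scheme of \cite{DG}. Lemma \ref{lem:entropy} is the step that
underlies the chain rule proof of Shearer's inequality \cite{CGFS,MT}. That
inequality has been applied to hard-core models and to Peierls arguments in
high dimension \cite{K,PSp}. Disagreement paths are due to van den Berg
\cite{B}; see \cite{BS} for hard-core models. What appears to be new is the use
of entropy to show that two phases related by a lattice symmetry have the same
free energy in every region, up to a small boundary term.

\medskip
{\it Summary.} Section \ref{sec2} introduces the model and the idea of the
proof, and Section \ref{sec3} states the theorem. Section \ref{sec4} defines
the contours. Section \ref{sec5} bounds their probability, assuming the
comparison between the phases, and Section \ref{sec6} proves that comparison.
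Section \ref{sec7} deduces the theorem.

\section{The model}\label{sec2}

Let $\ell=\lceil k/2\rceil$ and $I=\{1-\ell,\dots,k-\ell\}$. The horizontal
($+$) and vertical ($-$) {\em rods} with center $x\in\ZZ^2$ are the sets
$x+Ie_1$ and $x+Ie_2$. A {\em configuration} is a set $R$ of pairwise disjoint
rods, and its weight at activity $z>0$ is $z^{|R|}$. For a finite set $A$ of
rods, put
\begin{equation}
Z(A)=\sum_{R\subseteq A}z^{|R|},\qquad \mu_A(R)=\frac{z^{|R|}}{Z(A)},
\end{equation}
where $R$ runs over the configurations contained in $A$. Volumes and boundary
conditions are specified by the choice of $A$. Clearly $Z(A)$ increases with
$A$. Deleting a given set $S$ of rods from the configurations that contain it
shows that
\begin{equation}\label{eq:remove}
\mu_A(S\subseteq R)\le z^{|S|}.
\end{equation}

\head{Main result.} {\it When $k^{-2}\ll z\ll k^{-1}$, horizontal and vertical
boundary conditions select two different translation invariant states. Each has
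orientational order, density close to $z$, and density correlations that decay
exponentially on the scale $k$.}

\head{Sketch of the proof.} Divide the lattice into cells of side about $k/4$.
Each cell contributes about $\tau\asymp zk^2\gg1$ to $\log Z$. An interface
between the two orientations forces cells to be empty, so it costs an amount of
order $\tau$ per cell. By contrast, cutting the system through a region of
parallel rods costs only $O(zk\,\tau)$ per cell. A Peierls estimate therefore
follows if, in every connected region $X$, the logarithms of the partition
functions of the two phases differ by much less than $\tau|\partial X|$.

To prove this, enclose $X$ in a smallest square $Q$ with horizontal boundary
conditions. By induction, vertical rods are rare in $Q$. The chain rule for
entropy shares the logarithm of the partition function of $Q$ among the rods,
so that no set $B$ of rods receives more than $\log Z(B)$. Averaged over
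translations, the share of a region depends only on its area, up to a small
boundary term. This gives a lower bound for its partition function, and the
same bound for its complement gives an upper bound. Since $X$ and its
reflection in the diagonal have equal areas, the comparison follows.

Finally, two independent samples of the horizontal phase can disagree along a
long path of overlapping rods only if the path takes many steps between
parallel rods, each costing a factor $O(zk)$, or crosses contours. This gives
the remaining assertions.

\section{Main results}\label{sec3}

\head{Definitions.} Let $\Lambda\subset\ZZ^2$ be a square, and let $\Lambda_0$
consist of its sites at distance greater than $5\ell$ from $\Lambda^c$. For
$q=\pm$, let $A^q_\Lambda$ consist of the rods of orientation $q$ centered in
$\Lambda$ and the rods of orientation $-q$ centered in $\Lambda_0$. Expectation
under $\mu_{A^q_\Lambda}$ is written $\av\cdot^q_\Lambda$. An observable is
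{\em local} if it depends on the presence of finitely many rods. We write $n_x$
for the indicator that some rod is centered at $x$. A {\em tile} is a square
$\Delta$ of $\ell\times\ell$ sites, and $\chi^q_\Delta$ is the indicator that
no rod of orientation $-q$ is centered in $\Delta$. The reflection in the
diagonal is denoted by $(x_1,x_2)^T=(x_2,x_1)$.

\begin{theorem}\label{thm}
There is $c>0$ such that the following holds whenever $zk$ and $(zk^2)^{-1}$
are sufficiently small. For $q=\pm$, the limit
$\av f^q=\lim_{\Lambda\nearrow\ZZ^2}\av f^q_\Lambda$ exists for every local
$f$. The two states are distinct, invariant under all translations of $\ZZ^2$,
and exchanged by the reflection $T$. For every tile $\Delta$ and all sites
$x\ne y$,
\begin{gather}
\av{\chi^{-q}_\Delta}^q\le e^{-czk^2},\label{eq:order}\\
\rho:=\av{n_x}^+=\av{n_x}^-=z\big(1+O(zk+e^{-czk^2})\big),\label{eq:density}\\
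\av{n_xn_y}^+=\av{n_{x^T}n_{y^T}}^-=\rho^2\big(1+O(e^{-c|x-y|/k})\big).
\label{eq:pair}
\end{gather}
The implied constants are universal.
\end{theorem}

\head{Remarks.}
\begin{enumerate}
\item This is Theorem 1 of \cite{DG}. There an empty tile away from the
boundary carries one of three auxiliary labels, with weights $1,1,-1$. Summing
over the labels gives the measures above.
\item In \cite{DG}, the first equality of Eq.\eqref{eq:pair} is printed without
the reflection. Both states satisfy the stated estimate, but their two-point
functions agree only after reflection; see the remark at the end of Section
\ref{sec7}. The condition $x\ne y$, implicit in \cite{DG}, is needed because
$n_x^2=n_x$.
\end{enumerate}

Throughout, $C$ denotes a universal constant that may change from one
occurrence to the next. We always assume that $zk$ and $(zk^2)^{-1}$ are small
enough, which forces $k$ to be large.

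\section{The contour theory}\label{sec4}

\head{Definition 1: cells.} Let $b=\lfloor\ell/2\rfloor$, so that
$k/5\le b\le k/3$. The {\em cell} with label $\xi\in\ZZ^2$ is
$b\xi+\{0,\dots,b-1\}^2$. We identify cells with their labels, and measure
their distances in the sup norm. Cells at distance $1$ are {\em adjacent}, and
connectedness of sets of cells refers to this relation.

A horizontal rod centered at $x$ meets a vertical rod centered at $y$ exactly
when $y_1-x_1\in I$ and $x_2-y_2\in I$. Since $2b\le\ell\le3b$ and
$k-1\le5b$, we have:
\begin{itemize}
\item[(G1)] perpendicular rods centered in equal or adjacent cells overlap;
\item[(G2)] overlapping rods are centered in cells at distance at most $5$, and
at most $3$ if the rods are perpendicular;
\item[(G3)] a rod overlaps fewer than $2k$ parallel rods, itself included.
\end{itemize}

For a set $X$ of cells, let $X^\circ$ consist of the cells at distance greater
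than $3$ from $X^c$, and put $\partial X=X\setminus X^\circ$. Let $\cA^q(X)$
consist of the rods of orientation $q$ centered in $X$ and the rods of
orientation $-q$ centered in $X^\circ$. Then
$\cA^q(X\cap Y)=\cA^q(X)\cap\cA^q(Y)$. For finite $X$ we write
$Z(X|q)=Z(\cA^q(X))$. This quantity is invariant under translations of $X$, and
\begin{equation}\label{eq:sym}
Z(X|-)=Z(X^T|+).
\end{equation}
Each row of a cell holds the center of at most one horizontal rod of a
configuration. Hence
\begin{equation}
Z(\{\xi\}|q)=(1+zb)^b=:e^\tau,\qquad zk^2/50\le\tau\le zk^2 .
\end{equation}
Our small parameter is $\e=zk+1/\tau$. Note that $\e\tau\ge1$.

The first lemma says that it is cheap to cut through horizontal rods.

\begin{lemma}\label{lem:cut}
Let $X_1,\dots,X_m$ be a partition of the set of all cells. Let $\G$ be a
finite set of cells that contains at least one of any two adjacent cells lying
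in different parts. Then, for every finite set $A$ of rods,
\begin{equation}
\prod_{j=1}^m Z\big(A\cap\cA^+(X_j)\big)\le e^{C\e\tau|\G|}\,Z(A).
\end{equation}
\end{lemma}

\head{Proof.} Configurations are the independent sets of the graph in which
overlapping rods are joined. Eq.\eqref{eq:remove} holds for the independent
sets of any finite graph. Therefore adding an edge to a graph multiplies its
partition function by at least $1-z^2\ge e^{-2z^2}$.

Start from the disjoint union of the graphs on the sets $A\cap\cA^+(X_j)$,
whose partition function is the left side, and add the missing edges between
these sets. The resulting partition function is at most $Z(A)$. By (G2), every
added edge joins two parallel rods centered within distance $5$ of $\G$. By
(G3) there are at most $Ck^3|\G|$ such edges, and $z^2k^3\le C\e\tau$.\eop

\head{Definition 2: rims, holes and hulls.} The {\em rim} of a set $Y$ of cells
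consists of its cells adjacent to $Y^c$. We need the following standard fact:
\begin{equation}\label{eq:rim}
\text{if $Y$ and $Y^c$ are both connected, then so is the rim of $Y$.}
\end{equation}
Here is the parity argument of Tim\'ar \cite{T}. Suppose the rim splits into
nonempty sets $P,P'$ with no adjacency between them, and mark the edges from
$P$ to $Y^c$. Every triangle of adjacent cells has $0$ or $2$ marked edges.
Every closed walk is a sum of triangles modulo $2$, so it uses an even number
of marked edges. But a walk that goes from $P$ to $P'$ inside $Y$ and returns
through $Y^c$ uses exactly one, a contradiction.

If $\G$ is finite and connected, its {\em holes} are the finite components of
$\G^c$, and its {\em hull} $\hG$ is the union of $\G$ and its holes. The hull
lies in the smallest rectangle containing $\G$, so its diameter is less than
$|\G|$. Since $\G$ can be traversed in $2|\G|$ steps, for every cell $\xi$ we
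have
\begin{equation}\label{eq:count}
\#\{\G\text{ connected}:\ |\G|=n,\ \xi\in\hG\}\le C^n .
\end{equation}

\head{Definition 3: contours.} Given a finite configuration $R$, set
$\sigma_\xi=-$ if a vertical rod of $R$ is centered in $\xi$, and
$\sigma_\xi=+$ otherwise. A cell is {\em good} if $\sigma$ is constant on the
$5\times5$ block around it, and {\em bad} otherwise. Adjacent good cells have
the same sign. The good cells have a unique infinite component $\mathcal O$,
and its sign is $+$. The components of $\mathcal O^c$ are called
{\em droplets}. They are finite, and they cover all the minus cells.

Let $D$ be a droplet. Every other droplet is adjacent to $\mathcal O$, so $D^c$
is connected. The rim of $D$ is thus connected by Eq.\eqref{eq:rim}. Its cells
are adjacent to $\mathcal O$ without belonging to it, so they are bad. Hence
the rim lies in a single component $\G\subseteq D$ of the set of bad cells, and
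$D=\hG$. We call $\G$ a {\em contour} of $R$. Thus we consider only external
contours, and distinct contours of $R$ have disjoint hulls.

\head{Definition 4: boxes.} A {\em box} is a set of rods consisting of the
horizontal rods centered in a finite set $\Lambda$ of sites and the vertical
rods centered in a rectangle $\Lambda_0$ of sites, possibly empty, whose sup
distance from $\Lambda^c$ exceeds $3b$. Both $A^+_\Lambda$ and $\cA^+(Q)$, for
a square $Q$ of cells, are boxes.

\begin{lemma}\label{lem:geom}
Let $\G$ be a contour of $R$, and let $D=\hG$.
\begin{itemize}
\item[(a)] At least $|\G|/25$ cells of $\G$ are empty, that is, contain no
center of a rod of $R$.
\item[(b)] The rods of $R$ centered outside $D$ belong to $\cA^+(D^c)$. For
each hole $Y$ of $\G$ there is a sign $q$ such that the rods of $R$ centered in
$Y$ belong to $\cA^q(Y)$.
\item[(c)] If $R$ is contained in a box $A$, then $\cA^+(D)\subseteq A$. If
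$A=\cA^+(Q)$ for a square $Q$ of $L\times L$ cells, then $D$ lies in a square
of side $L-2$.
\end{itemize}
\end{lemma}

\head{Proof.} (a) The $5\times5$ block around a cell $\xi\in\G$ contains a plus
cell $\eta$ adjacent to a minus cell $\eta'$. By (G1), $\eta$ is empty. The
cells within distance $2$ of both $\eta$ and $\eta'$ form a rectangle of bad
cells containing $\xi$ and $\eta$, so $\eta\in\G$. Each $\eta$ arises from at
most $25$ cells $\xi$.

(b) Let $Y$ be a component of $\G^c$. Its rim is adjacent to $\G$, and so
consists of good cells. The set $Y^c$ is connected, so by Eq.\eqref{eq:rim} the
rim has a single sign $q$. If $Y=D^c$, the rim lies in $\mathcal O$ and $q=+$.
Every cell of $\partial Y$ is within distance $2$ of the rim, and hence has
sign $q$. By the definition of $\sigma$ and (G1), no rod of orientation $-q$ is
centered in such a cell.

(c) Let $W$ be the rectangle of cells that meet $\Lambda_0$, and let $W'$ be
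$W$ enlarged by two layers of cells. All cells outside $W'$ are good, so
$D\subseteq W'$. The sites of $W'$ are within distance $3b$ of $\Lambda_0$, and
so lie in $\Lambda$. The set $(W')^\circ$ is $W$ without its outer layer, and
its sites lie in $\Lambda_0$. Thus $\cA^+(D)\subseteq\cA^+(W')\subseteq A$. If
$A=\cA^+(Q)$, then $W=Q^\circ$ and $W'$ has side $L-2$.\eop

\section{The probability of the contours}\label{sec5}

We now prove the Peierls estimate, under an assumption that will be removed in
the next section.

\begin{lemma}\label{lem:peierls}
Let $A$ be a box. Suppose that
\begin{equation}\label{eq:ratio}
Z(Y|-)\le e^{c_0\tau|\partial Y|}\,Z(Y|+),\qquad c_0=10^{-4},
\end{equation}
whenever $Y$ is a hole of a contour of some configuration contained in $A$. Let
$\G_1,\dots,\G_n$, with $n\ge0$, be distinct finite connected sets of cells,
and let $S$ be a set of rods centered outside their hulls. Then
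\begin{equation}\label{eq:peierls}
\mu_A\big(\G_1,\dots,\G_n\text{ are contours of }R,\ S\subseteq R\big)
\le z^{|S|}\prod_{i=1}^n e^{-\tau|\G_i|/50}.
\end{equation}
In particular, for every cell $\xi$,
\begin{equation}\label{eq:minus}
\mu_A(\sigma_\xi=-)\le Ce^{-\tau/50}.
\end{equation}
\end{lemma}

\head{Proof.} We may assume that the event in Eq.\eqref{eq:peierls} is not
empty. Put $\G=\bigcup_i\G_i$, $D=\bigcup_i\hG_i$ and $A_0=A\cap\cA^+(D^c)$,
and let $Y$ run over the holes of all the $\G_i$. The sets $\partial Y$ are
nonempty, disjoint and within distance $3$ of $\G$. So both
$\sum_Y|\partial Y|$ and the number of holes are at most $49|\G|$.

To bound the weight of the event, we sum separately over the rods centered in
$D^c$, in each cell of $\G$, and in each hole, ignoring overlaps between these
regions. There are at most $2^{|\G|}$ choices for the set of empty cells of
$\G$, and by (G1) each other cell contributes at most $2e^\tau$. By Lemma
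\ref{lem:geom}(a,b), the weight is at most
\[
z^{|S|}Z(A_0)\;4^{|\G|}e^{\frac{24}{25}\tau|\G|}
\prod_Y\big(Z(Y|+)+Z(Y|-)\big).
\]
By Eq.\eqref{eq:ratio}, and since $\frac{24}{25}+49c_0<0.97$, this is at most
\begin{equation}\label{eq:num}
z^{|S|}Z(A_0)\;e^{(0.97+C\e)\tau|\G|}\prod_YZ(Y|+).
\end{equation}
Next, apply Lemma \ref{lem:cut} to the partition into $D^c$, the single cells
of $\G$, and the holes. By Lemma \ref{lem:geom}(c), it gives
\begin{equation}\label{eq:den}
Z(A)\ge Z(A_0)\;e^{(1-C\e)\tau|\G|}\prod_YZ(Y|+).
\end{equation}
Dividing Eq.\eqref{eq:num} by Eq.\eqref{eq:den} proves Eq.\eqref{eq:peierls}.
Every minus cell lies in the hull of a contour, so Eq.\eqref{eq:minus} follows
from Eq.\eqref{eq:count}.\eop

\section{The ratio of the partition functions}\label{sec6}

In this section we prove the assumption Eq.\eqref{eq:ratio}, by means of two
lemmas. For a function $\phi$ on rods we write
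$\phi(B)=\sum_{r\in B}\phi(r)$.

\begin{lemma}\label{lem:entropy}
For every finite set $A$ of rods there is a function $\phi:A\to\mathbb R$ with
$\phi(A)=\log Z(A)$ such that, for all $B\subseteq A$,
\begin{align}
\phi(B)&\le\log Z(B),\label{eq:share1}\\
\phi(B)&\le\log2+\mu_A(R\cap B\ne\emptyset)\log Z(B).\label{eq:share2}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:ratio}
Eq.\eqref{eq:ratio} holds for every finite connected set of cells.
Consequently, Eqs.\eqref{eq:peierls} and \eqref{eq:minus} hold in every box.
\end{lemma}

\head{Proof of Lemma \ref{lem:entropy}.} Let $R$ have law $\mu_A$, let
${\bf1}_r$ be the indicator of $r\in R$, and let $H$ denote Shannon entropy.
Order $A$ arbitrarily and define
\[
\phi(r)=H\big({\bf1}_r\,\big|\,({\bf1}_s)_{s<r}\big)+\mu_A(r\in R)\log z .
\]
For $r\in B$, conditioning only on the earlier rods that lie in $B$ cannot
decrease the entropy. The chain rule therefore gives
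\begin{equation}\label{eq:chain}
\phi(B)\le H(R\cap B)+\EE|R\cap B|\,\log z
=\sum_{R'}\nu(R')\log\frac{z^{|R'|}}{\nu(R')},
\end{equation}
where $\nu$ is the law of $R\cap B$. By Jensen's inequality the right side is
at most $\log Z(B)$. Both steps are equalities when $B=A$.

Now let $\theta=1-\nu(\emptyset)$, and apply Jensen's inequality only to the
terms with $R'\ne\emptyset$. This bounds the right side of Eq.\eqref{eq:chain}
by $-(1-\theta)\log(1-\theta)-\theta\log\theta+\theta\log Z(B)$, which proves
Eq.\eqref{eq:share2}.\eop

\head{Proof of Lemma \ref{lem:ratio}.} Let $X$ be finite and connected. We use
induction on the side $L$ of a smallest square $Q$ of cells containing $X$.
After a translation, $Q=\{0,\dots,L-1\}^2$, so that also $X^T\subseteq Q$.
Being connected, $X$ meets every row or every column of $Q$. Hence
$|\partial X|\ge L$.

By Lemma \ref{lem:geom}(c) and the induction hypothesis, Lemma
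\ref{lem:peierls} applies to the box $A=\cA^+(Q)$. (For $L\le6$ this box has no
vertical rods, so there are no contours and no hypothesis is needed.) Take
$\phi$ from Lemma \ref{lem:entropy}. Let $hL^2$ and $vL^2$ be its sums over the
horizontal and the vertical rods of $A$, so that
\[
p:=h+v=L^{-2}\log Z(Q|+).
\]
By Eqs.\eqref{eq:share2} and \eqref{eq:minus}, the sum of $\phi$ over the
vertical rods centered in one cell of $Q^\circ$ is at most
$\log2+C\tau e^{-\tau/50}\le1$. Thus $v\le1$. We claim that
\begin{equation}\label{eq:area}
\big|\log Z(Y|+)-p|Y|\big|\le C\e\tau\big(|\partial Y|+L\big)
\qquad\text{for every }Y\subseteq Q .
\end{equation}

{\it Lower bound.} Set $\phi=0$ on the vertical rods centered in $\partial Q$,
and extend $\phi$ to all rods periodically, with period $L$ cells in each
direction. For $a\in Q$, the translate $Y+a$ lies in the union of the four
squares $Q_j=Q+Lj$, $j\in\{0,1\}^2$. Put $B_j=\cA^+(Y+a)\cap\cA^+(Q_j)$. Then
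\[
\phi\big(\cA^+(Y+a)\big)=\sum_j\phi(B_j)\le\sum_j\log Z(B_j)
\le\log Z(Y|+)+C\e\tau L .
\]
The first inequality is Eq.\eqref{eq:share1}, translated to $Q_j$. The second
is Lemma \ref{lem:cut} for the set of rods $\cA^+(Y+a)$, the partition into the
four squares and the rest of the plane, and $\G=\bigcup_j\partial Q_j$.

Now average over $a\in Q$. For each cell $\xi$, the cell $\xi+a$ takes every
position modulo $L$ exactly once. The average of the left side is therefore
\[
h|Y|+v|Y^\circ|=p|Y|-v|\partial Y|\ge p|Y|-|\partial Y| .
\]
Since $\e\tau\ge1$, this proves the lower bound on $\log Z(Y|+)$ in
Eq.\eqref{eq:area}.

{\it Upper bound.} Lemma \ref{lem:cut}, for the box $A$, the partition
$\{Y,Y^c\}$ and $\G=\partial Y$, gives
\[
\log Z(Y|+)+\log Z(Q\setminus Y|+)\le pL^2+C\e\tau|\partial Y| .
\]
Insert the lower bound for $Q\setminus Y$, and use
$|\partial(Q\setminus Y)|\le12L+49|\partial Y|$. This completes the proof of
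Eq.\eqref{eq:area}.

Finally, apply Eq.\eqref{eq:area} to $X$ and to $X^T$. The terms $p|X|$ cancel,
and Eq.\eqref{eq:sym} together with $L\le|\partial X|$ yields
\[
\log Z(X|-)-\log Z(X|+)\le C\e\tau|\partial X| .
\]
The constant $C$ does not depend on $L$, so the induction closes once
$C\e\le c_0$.\eop

\section{Existence of nematic order}\label{sec7}

We first bound the influence of distant rods, and then prove Theorem \ref{thm}.

\head{Disagreement paths.} Let $A_1,A_2$ be boxes, and let $R_1,R_2$ be
independent with laws $\mu_{A_1},\mu_{A_2}$. For finite sets $B,B'$ of rods,
write $B\leftrightarrow B'$ if some sequence of rods in the symmetric
difference $R_1\triangle R_2$, each overlapping the next, starts in $B$ and
ends in $B'$. If $f$ and $g$ take values in $[0,1]$ and depend only on
$R\cap B$ and $R\cap B'$ respectively, then
\begin{align}
|\mu_{A_1}(f)-\mu_{A_2}(f)|&\le\PP(B\leftrightarrow A_1\triangle A_2),
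\label{eq:swap1}\\
|\Cov_{\mu_{A_1}}(f,g)|&\le\PP(B\leftrightarrow B')\qquad\text{if }A_1=A_2 .
\label{eq:swap2}
\end{align}
We recall the argument \cite{B,BS}. Let $K$ be the union of the components of
$R_1\triangle R_2$, for the overlap relation, that meet $B$. The map
$(R_1,R_2)\mapsto(R_1\triangle K,R_2\triangle K)$ sends configurations to
configurations. It preserves $R_1\triangle R_2$ and $|R_1|+|R_2|$, and it
exchanges $f(R_1)$ and $f(R_2)$. On the event that $K$ avoids
$A_1\triangle A_2$ it is a measure preserving involution, so this event
contributes nothing to $\EE[f(R_1)-f(R_2)]$. This gives Eq.\eqref{eq:swap1}.
Similarly, when $A_1=A_2$, the event that $K$ avoids $B'$ contributes nothing
to $\Cov(f,g)=\EE[(f(R_1)-f(R_2))g(R_1)]$. This gives Eq.\eqref{eq:swap2}.

\begin{lemma}\label{lem:path}
Let $U$ and $U'$ be the sets of cells in which the rods of $B$ and $B'$ are
centered. Let $d$ be their distance, and let $N$ be the number of horizontal
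rods in $B$. Then
\begin{equation}
\PP(B\leftrightarrow B')\le C\big(|U|+zN\big)e^{-d}.
\end{equation}
\end{lemma}

\head{Proof.} A {\em piece} $\pi$ is an index $i\in\{1,2\}$ together with
either a horizontal rod or a finite connected set of cells. We assign to it a
support, a size, a weight and an auxiliary number as follows:
\[
\begin{array}{l|cccc}
 &\text{support}&s(\pi)&w(\pi)&a(\pi)\\ \hline
\text{rod }r&\text{the cell of its center}&1&z&1\\
\text{set }\G&\hG&|\G|&e^{-\tau|\G|/50}&\tau^2|\G|^2
\end{array}
\]
A rod piece {\em occurs} if $r\in R_i$ and $r$ is centered outside the droplets
of $R_i$. A set piece occurs if $\G$ is a contour of $R_i$. By
Eq.\eqref{eq:peierls} and independence, distinct pieces $\pi_1,\dots,\pi_n$ all
occur with probability at most $\prod_jw(\pi_j)$. Write $\pi\sim\pi'$ if the
two pieces are overlapping rods, or if at least one is a set and their supports
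are within distance $5$.

Suppose $B\leftrightarrow B'$. Each rod of the connecting path belongs to
exactly one $R_i$. If it is centered in a droplet of $R_i$, replace it by the
contour of that droplet. Otherwise it is horizontal, and we keep it. After
erasing loops we obtain, by (G2), a chain $\pi_1\sim\dots\sim\pi_n$ of distinct
occurring pieces. Here $\pi_1$ is a horizontal rod of $B$ or a set whose hull
meets $U$, and the support of $\pi_n$ meets $U'$. The support of $\pi$ has
diameter at most $s(\pi)-1$, so $d\le5\sum_js(\pi_j)$. With $u=we^{5s}$, it
follows that
\begin{equation}\label{eq:chains}
\PP(B\leftrightarrow B')\le e^{-d}\sum_{n\ge1}\
\sum_{\pi_1\sim\dots\sim\pi_n}\ \prod_{j=1}^nu(\pi_j),
\end{equation}
where $\pi_1$ is restricted as above.

Consider the sum of $u(\pi)a(\pi)$ over the pieces whose support contains a
given cell. The rods contribute $2e^5zb^2\le C\tau$. By Eq.\eqref{eq:count},
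the sets contribute at most $\sum_{m\ge1}C^m\tau^2e^{-\tau m/50}\le\e$. Using
(G3) in the first case below, we get
\[
\sum_{\pi'\sim\pi}u(\pi')a(\pi')\le
\begin{cases}
Czk+C\e&\text{if $\pi$ is a rod},\\
C\tau|\G|^2&\text{if $\pi$ is a set $\G$}.
\end{cases}
\]
In both cases this is at most $a(\pi)/2$. Insert the factor $a(\pi_n)\ge1$ in
Eq.\eqref{eq:chains}, and sum over $\pi_n,\dots,\pi_2$ in turn. The $n$-th term
is at most
$2^{1-n}\sum_{\pi_1}u(\pi_1)a(\pi_1)\le2^{1-n}C(|U|+zN)$, and the lemma
follows.\eop

\head{Proof of Theorem \ref{thm}.} The reflection $T$ maps $A^+_\Lambda$ to
$A^-_{\Lambda^T}$, so it suffices to construct and estimate the state with
$q=+$.

\medskip
{\it The infinite volume limit.} As $\Lambda,\Lambda'\nearrow\ZZ^2$, the
distance from any fixed finite set of rods to
$A^+_\Lambda\triangle A^+_{\Lambda'}$ tends to infinity. By
Eq.\eqref{eq:swap1} and Lemma \ref{lem:path}, $\av f^+_\Lambda$ converges for
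every local $f$, and the limit does not depend on the sequence of squares. The
squares need not be aligned with the cells. Shifting them by any vector of
$\ZZ^2$ therefore shows that the limit is translation invariant. Together with
the reflection, this gives the equalities between the two states in
Eqs.\eqref{eq:density} and \eqref{eq:pair}.

\medskip
{\it Orientational order.} Let $A=A^+_\Lambda$, and let $\xi$ be a cell inside
$\Lambda$. If no horizontal rod of $R$ is centered in $\xi$, then either there
is a minus cell within distance $3$ of $\xi$, or
$R\subseteq A\cap\cA^+(\{\xi\}^c)$. The first event is bounded by
Eq.\eqref{eq:minus}. The second has probability at most $e^{-(1-C\e)\tau}$, by
Lemma \ref{lem:cut} for the partition into $\{\xi\}$ and its complement. Hence
\begin{equation}\label{eq:noH}
\mu_A(\text{no horizontal rod is centered in }\xi)\le Ce^{-\tau/50}.
\end{equation}
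Every tile contains a cell, because $\ell\ge2b$, so Eq.\eqref{eq:order}
follows. Perpendicular rods centered in the same tile overlap, so
$\chi^+_\Delta+\chi^-_\Delta\ge1$. Thus $\av{\chi^+_\Delta}^+$ is close to $1$
while $\av{\chi^+_\Delta}^-$ is close to $0$, and the two states are distinct.

\medskip
{\it The density.} Let $B_r$ be the set of rods that overlap $r$, including $r$
itself, and let $F_r$ be the indicator of $R\cap B_r=\emptyset$. Deleting rods
gives the identities
\begin{equation}\label{eq:insert}
\av{{\bf1}_r}^+=z\av{F_r}^+,\qquad
\av{{\bf1}_r{\bf1}_s}^+=z^2\av{F_rF_s}^+\quad\text{if }r\cap s=\emptyset,
\end{equation}
first in finite volume and then in the limit. Moreover,
\begin{equation}\label{eq:F}
\begin{aligned}
\av{F_r}^+&\le Ce^{-\tau/50}&&\text{if $r$ is vertical},\\
1-\av{F_r}^+&\le2zk+Ce^{-\tau/50}&&\text{if $r$ is horizontal}.
\end{aligned}
\end{equation}
The first line follows from (G1) and Eq.\eqref{eq:noH}. In the second, the
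horizontal rods of $B_r$ are handled by (G3) and Eq.\eqref{eq:remove}, and the
vertical ones by (G2) and Eq.\eqref{eq:minus}. Since $n_x$ is the sum of
${\bf1}_r$ over the two rods centered at $x$, we obtain Eq.\eqref{eq:density}.
In particular $\rho\ge z/2$.

\medskip
{\it The two-point function.} If $0<|x-y|<2k$, Eq.\eqref{eq:remove} gives
$\av{n_xn_y}^+\le4z^2\le16\rho^2$, which suffices. Otherwise, any two rods
$r,s$ centered at $x,y$ are disjoint, and Eq.\eqref{eq:insert} gives
\[
\av{n_xn_y}^+-\rho^2=z^2\sum_{r,s}\Cov(F_r,F_s),
\]
a sum of four terms. Apply Eq.\eqref{eq:swap2} and Lemma \ref{lem:path} with
$B=B_r$ and $B'=B_s$. By (G2), $|U|\le C$ and $d\ge|x-y|/k-C$. If $r$ is
horizontal, then $zN\le2zk\le1$, so $|\Cov(F_r,F_s)|\le Ce^{-d}$. If $r$ is
vertical, then $zN=zk^2\le C\tau$, and also $|\Cov(F_r,F_s)|\le\av{F_r}^+$.
Taking the geometric mean of the two resulting bounds,
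\[
|\Cov(F_r,F_s)|\le C\big(\tau e^{-d}\cdot e^{-\tau/50}\big)^{1/2}\le Ce^{-d/2}.
\]
Therefore $|\av{n_xn_y}^+-\rho^2|\le C\rho^2e^{-|x-y|/(2k)}$. This proves
Eq.\eqref{eq:pair} and the theorem.\eop

\head{Remark.} If $y=x+e_1$, disjoint rods centered at $x$ and $y$ must both be
vertical. Eqs.\eqref{eq:insert} and \eqref{eq:F}, with their reflected
versions, give $\av{n_xn_y}^+\le Cz^2e^{-\tau/50}$ and
$\av{n_xn_y}^-\ge(1-C\e)z^2$. So the reflection in Eq.\eqref{eq:pair} cannot be
omitted.

\end{document}
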